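\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Calabi--Yau manifolds with negative Euler characteristic]{Calabi--Yau manifolds of even dimension with very negative Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how negative the Euler characteristic of a Calabi--Yau manifold of even dimension can be. In dimension 4 the smallest known value is $-252$, which is the minimum both for Borcea's 4-folds and for the lists of hypersurfaces obtained from weight systems. We show that it is not a lower bound: we construct a simply connected Calabi--Yau 4-fold with Euler characteristic $-360$, and we give its Hodge numbers and a Weierstrass equation. Then, for every even $n\geq 4$, we construct a simply connected Calabi--Yau $n$-fold with Euler characteristic less than $-2^{2^{n-1}-1}$. The examples are crepant resolutions of quotients $(Y\times E)/(\alpha_Y\times\alpha_E)$, where $Y$ is a Calabi--Yau variety, $E$ is an elliptic curve and the automorphisms have order 3 or 4.
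\end{abstract}

\maketitle

\section{Introduction}

Since the first lists of Calabi--Yau manifolds were compiled, one has tried to understand the range of their Euler characteristic $e$. In odd dimension mirror symmetry changes the sign of $e$, so the range is expected to be symmetric. In even dimension mirror symmetry preserves $e$, and the known values are very unevenly distributed. For 4-folds the sign also has a physical meaning, because $e/24$ is the charge to be cancelled in M-theory and F-theory \cite{SVW}.

Borcea \cite{B} obtained Calabi--Yau 4-folds from pairs of K3 surfaces with a non-symplectic involution, and the smallest Euler characteristic among them is $-252$ (see Section \ref{sec: order 2}). The hypersurfaces in weighted projective spaces were studied in \cite{KLRY} and enumerated in \cite{LSW}; they satisfy $-252\leq e\leq 1820448$. The range is the same for the more than $10^{11}$ reflexive polytopes obtained from weight systems in \cite{SS}. The complete intersections in products of projective spaces have $e\geq 0$ \cite{GHL}. As far as we know, no Calabi--Yau 4-fold with $e<-252$ has been found.

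In higher dimension Esser, Totaro and Wang \cite{ETW} constructed Calabi--Yau orbifolds whose Euler characteristics grow doubly exponentially, and Singh \cite{S} gave smooth examples with this growth. Both signs occur in odd dimension, but in even dimension these examples have $e>0$. The upper end $1820448$ of the range above is conjectured in these papers to be the true maximum for 4-folds.

Here we study the lower end. We first show that it is not the true minimum: there is a simply connected Calabi--Yau 4-fold with
\[(h^{1,1},h^{2,1},h^{3,1},h^{2,2})=(26,140,46,52),\qquad e=-360\]
(Propositions \ref{prop: euler 3} and \ref{prop: hodge 3}). We confirm this value by a second computation, on a flat elliptic fibration (Proposition \ref{prop: weierstrass}). We then show that $e$ can be doubly exponentially negative in every even dimension $n\geq 4$ (Proposition \ref{prop: euler 4}). Our examples have $e<-2^{2^{n-1}-1}$, while the conjecture of \cite{ETW} on the sum of the Betti numbers implies $|e|<2^{2^{n+1}}$. We do not determine the minimum of $e$ in any dimension, and we do not claim that our examples attain it.

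All the examples are of Borcea--Voisin type. The construction of \cite{B}, \cite{V} was extended to automorphisms of order 3 and 4 by Cynk and Hulek \cite{CH}. The 3-folds obtained from a K3 surface and an elliptic curve are described in \cite{R} for order 3 and in \cite{CG} for all orders. We replace the K3 surface by a variety $Y$ on which the automorphism fixes a locus of codimension 2 and odd dimension with large cohomology. In order 3 the resolution we use is that of \cite{CH}, and the new ingredient is the choice of $Y$. In order 4 the variety $Y$ is singular, and we resolve the quotient by adapting the triangulations of \cite{S} and \cite{HPPS}.

\section{Preliminary results}

\subsection{Calabi--Yau manifolds}

We work over $\C$ and put $\zeta_m=\exp(2\pi i/m)$.

\begin{definition}
A \emph{Calabi--Yau $n$-fold} is a smooth projective variety $X$ of dimension $n$ with $K_X\simeq\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<n$.
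\end{definition}

\begin{proposition}[\cite{SVW}, \cite{KLRY}]\label{prop: RR}
Every Calabi--Yau 4-fold satisfies
\[e=6(8+h^{1,1}+h^{3,1}-h^{2,1}),\qquad h^{2,2}=2(22+2h^{1,1}+2h^{3,1}-h^{2,1}).\]
\end{proposition}

For $m=3,4$ let $E_m=\C/\Z[\zeta_m]$ and let $\alpha_E$ be the multiplication by $\zeta_m$. If $m=3$, then $\alpha_E$ has 3 fixed points. If $m=4$, then $\alpha_E$ has 2 fixed points and $\alpha_E^2$ has 4.

\subsection{Euler characteristics}

The Euler characteristic of complex varieties is additive. Hence a constructible function $\varphi$ has an integral $\int\varphi\,de=\sum_k k\,e(\varphi^{-1}(k))$, which can be computed along the fibers of any morphism. If a finite abelian group $G$ acts on a quasi-projective variety $V$ with stabilizers $G_v$, we put
\begin{equation}\label{eq: orbifold euler}
e(V,G):=\int_{V/G}|G_v|\,de=\frac1{|G|}\sum_{g,h\in G}e(V^g\cap V^h).
\end{equation}
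We will also need the Euler characteristic of the Brieskorn--Pham Milnor fiber \cite{M}: for $c\neq 0$,
\begin{equation}\label{eq: pham}
e\left(\{z_1^{d_1}+\dots+z_k^{d_k}=c\}\right)=1-\prod_{i=1}^k(1-d_i).
\end{equation}

We write $H(V)\in\Z[u,v]$ for the Hodge--Deligne polynomial and put $q=uv$. It is additive, and it equals $\sum(-1)^{i+j}h^{i,j}u^iv^j$ for a projective variety with quotient singularities.

\subsection{Triangulations and crepant resolutions}\label{sec: triangulations}

Let $G\subset SL_d(\C)$ be a finite diagonal group. Let $N_G\supset\Z^d$ be the lattice of the vectors $(c_1,\dots,c_d)$ with $\diag(\exp(2\pi ic_k))\in G$. The \emph{junior simplex} of $G$ is the convex hull of the unit vectors, with the lattice points given by $N_G$. Its normalized volume is $|G|$. A lattice simplex is \emph{unimodular} if its normalized volume is 1, and \emph{empty} if its only lattice points are its vertices. Empty triangles are unimodular, and so are pyramids of lattice height one over unimodular simplices.

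A subdivision of a complex of lattice polytopes is \emph{regular} if there is a continuous function which is convex on each polytope of the complex and has the new cells as its domains of linearity. A regular subdivision of a regular subdivision is regular. By performing the stellar subdivisions at all the lattice points, one after the other, one obtains a regular triangulation into empty simplices (see e.g.\ \cite{HPPS}).

\begin{proposition}[{\cite[Chapter II]{KKMS}}]\label{prop: toroidal}
Let $Z$ be a projective toroidal embedding without self-intersection. Assume that near each point $z$ it is isomorphic to $(\C^d/G_z)\times\C^{n-d}$, where $G_z\subset SL_d(\C)$ is finite and diagonal and the boundary is given by the coordinate hyperplanes of $\C^d$. Then a regular unimodular triangulation of the complex of the junior simplices defines a projective crepant resolution $X\to Z$, and
\[e(X)=\int_Z|G_z|\,de.\]
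\end{proposition}

Here smoothness and projectivity are the results of \cite{KKMS}. The resolution is crepant because the new vertices lie in the junior simplices. The fiber over $z$ is a union of torus orbits, with one fixed point for each maximal simplex of the triangulation, so its Euler characteristic is $|G_z|$.

\section{Calabi--Yau manifolds of Borcea--Voisin type}

This section contains the part of the construction which is common to all our examples, and the statement of the main result.

\begin{proposition}\label{prop: construction}
Let $m\in\{3,4\}$. Let $Y$ be a simply connected projective variety of dimension $n-1\geq2$ with quotient singularities, such that $K_Y\simeq\cO_Y$ and $H^i(Y,\cO_Y)=0$ for $0<i<n-1$. Let $\alpha_Y$ be an automorphism of order $m$ which has a fixed point and multiplies the volume form by $\zeta_m^{-1}$. Then every projective crepant resolution $X$ of
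\[Z=(Y\times E_m)/(\alpha_Y\times\alpha_E)\]
is a simply connected Calabi--Yau $n$-fold.
\end{proposition}

\begin{proof}
The group preserves the volume form of $Y\times E_m$ and acts freely in codimension 1. So $K_Z$ and $K_X$ are trivial. Quotient singularities are rational, hence $H^*(X,\cO_X)$ is the invariant part of $H^*(Y,\cO_Y)\otimes H^*(E_m,\cO_{E_m})$. The group acts non-trivially on the lines $H^1(E_m,\cO_{E_m})$ and $H^{n-1}(Y,\cO_Y)$, so only the degrees $0$ and $n$ remain.

The variety $Z$ is the quotient of the simply connected space $Y\times\C$ by the discontinuous group generated by the maps $(p,s)\mapsto(\alpha_Y(p),\zeta_ms+l)$, $l\in\Z[\zeta_m]$. Each of these maps has a fixed point, so $Z$ is simply connected by Armstrong's theorem \cite{A}. A resolution of quotient singularities does not change the fundamental group \cite[Theorem 7.8]{K}.
\end{proof}

Define two sequences by
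\[a_0=4,\qquad b_i=a_{i-1}+1,\qquad a_i=a_{i-1}b_i\qquad(i\geq1),\]
so that $(a_i)=(4,20,420,176820,\dots)$.

\begin{theorem}\label{thm: main}
\begin{enumerate}
\item There is a simply connected Calabi--Yau 4-fold with Euler characteristic $-360$.
\item For every even $n\geq4$ there is a simply connected Calabi--Yau $n$-fold with Euler characteristic
\[-6\,a_0a_1\cdots a_{n-4}\,(a_{n-3}-10)<-2^{2^{n-1}-1}.\]
\end{enumerate}
\end{theorem}

The first part is the case $T=\PP^2$ of Proposition \ref{prop: euler 3}. The second part is Proposition \ref{prop: euler 4}.

\section{Borcea's 4-folds: order 2}\label{sec: order 2}

For comparison we recall where the value $-252$ comes from. Let $S_1$, $S_2$ be K3 surfaces with non-symplectic involutions $\iota_1$, $\iota_2$, and let $r_i$ be the rank of $H^2(S_i,\Z)^{\iota_i}$. The Lefschetz formula gives $e(S_i^{\iota_i})=2r_i-20$.

\begin{proposition}[\cite{B}]
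The blow up of $(S_1\times S_2)/(\iota_1\times\iota_2)$ along its singular locus is a Calabi--Yau 4-fold with
\[e=\tfrac12\left(24^2+3\,e(S_1^{\iota_1})\,e(S_2^{\iota_2})\right)=288+6(r_1-10)(r_2-10).\]
\end{proposition}

Since $1\leq r_i\leq20$, the smallest value is $-252$. It occurs for $\{r_1,r_2\}=\{1,20\}$.

\section{Quotient of order 3}

\subsection{The construction of the 4-folds $X_T$}

Let $T$ be a del Pezzo surface of degree $d=K_T^2$ and put $L=\cO_T(-K_T)$. The bundle $L^3$ is very ample, so it has a section $f$ whose zero locus $D$ is a smooth connected curve. By Noether's formula and adjunction,
\begin{equation}\label{eq: T and D}
e(T)=12-d,\qquad e(D)=-6d,\qquad g(D)=3d+1.
\end{equation}
For $T=\PP^2$ the curve $D$ has degree 9 and genus 28.

Let $P\to T$ be the bundle of lines in $L\oplus L\oplus\cO_T$. Its fiber coordinates $x,y$ are sections of $\cO_P(1)\otimes L$, and $z$ is a section of $\cO_P(1)$. Put
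\[Y_T=\{x^3+y^3+fz^3=0\}\subset P,\qquad \alpha_Y:(x:y:z)\mapsto(\zeta_3x:\zeta_3y:z).\]
For $T=\PP^2$ this is the crepant resolution of a hypersurface of degree 9 in $\PP(1,1,1,3,3)$.

\begin{proposition}\label{prop: YT}
The variety $Y_T$ is a simply connected Calabi--Yau 3-fold, and $\alpha_Y$ multiplies its volume form by $\zeta_3^{-1}$. The fixed locus of $\alpha_Y$ is the disjoint union of three copies of $T$, with local action $\diag(\zeta_3^{-1},1,1)$, and one copy of $D$, with local action $\diag(\zeta_3,\zeta_3,1)$.
\end{proposition}

\begin{proof}
A singular point would satisfy $x=y=0$ and $f=df=0$, so $Y_T$ is smooth. We have $K_P=\cO_P(-3)\otimes L^{-2}\otimes K_T$, and $Y_T$ is the zero locus of a section of $\cO_P(3)\otimes L^3$. Thus $K_{Y_T}$ is trivial.

Over $T\smallsetminus D$ the map $Y_T\to T$ is a torus bundle with the section $(1:-1:0)$. Hence $\pi_1(Y_T)$ is generated by loops in this section and loops in one smooth fiber. The section extends to a copy of $T$, which is simply connected. A fiber over a point of $D$ consists of three concurrent lines, so it has a simply connected neighbourhood, and this neighbourhood contains smooth fibers. Therefore $\pi_1(Y_T)=1$. It follows that $H^1(Y_T,\cO)=0$, and $H^2(Y_T,\cO)=0$ by Serre duality.

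The fixed locus is the union of $\{z=x^3+y^3=0\}$, which consists of three disjoint sections, and of $\{x=y=f=0\}\simeq D$. A normal coordinate along the first is $z/x$. Normal coordinates along the second are $x/z$ and $y/z$. This gives the local actions, and their determinant is $\zeta_3^{-1}$.
\end{proof}

Let $Z_T=(Y_T\times E_3)/(\alpha_Y\times\alpha_E)$. Since $\alpha_E$ has three fixed points, the singular locus of $Z_T$ is the disjoint union of:
\begin{itemize}
\item nine copies of $T$, with transversal singularity $\C^2/\diag(\zeta_3^{-1},\zeta_3)$, of type $A_2$;
\item three copies of $D$, with transversal singularity $\C^3/\diag(\zeta_3,\zeta_3,\zeta_3)$.
\end{itemize}
Each of these two singularities is resolved crepantly by one blow up of its closed point. The exceptional set is a pair of lines meeting in a point in the first case, and $\PP^2$ in the second (cf.\ \cite{CH}). Hence the blow up $X_T$ of $Z_T$ along its reduced singular locus is a projective crepant resolution.

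\begin{proposition}\label{prop: euler 3}
The variety $X_T$ is a simply connected Calabi--Yau 4-fold with
\[e(X_T)=24\,e(T)+8\,e(D)=288-72d.\]
In particular $e(X_{\PP^2})=-360$.
\end{proposition}

\begin{proof}
The first claim follows from Propositions \ref{prop: construction} and \ref{prop: YT}. Let $\Phi$ be the fixed locus in $Y_T\times E_3$, so that $e(\Phi)=9e(T)+3e(D)$. Since $e(Y_T\times E_3)=0$, the smooth part of $Z_T$ has Euler characteristic $-e(\Phi)/3$. Every exceptional fiber has Euler characteristic 3. Hence $e(X_T)=-e(\Phi)/3+3e(\Phi)=\frac83e(\Phi)$, and we conclude by \eqref{eq: T and D}.
\end{proof}

\subsection{The Hodge numbers}

\begin{proposition}\label{prop: hodge 3}
The Hodge numbers of $X_T$ are
\[h^{1,1}=35-d,\qquad h^{2,1}=15d+5,\qquad h^{3,1}=4d+10,\qquad h^{2,2}=214-18d.\]
\end{proposition}

\begin{proof}
Write $Y_T=U\sqcup\Delta$, where $\Delta=\{fz=x^3+y^3=0\}$. The open set $U$ is closed in a vector bundle over the affine surface $T\smallsetminus D$. So it is a smooth affine 3-fold, $H^2_c(U)=0$, and $H^2(Y_T)$ injects into $H^2(\Delta)$. On $\Delta$ the automorphism $\alpha_Y$ belongs to the connected group $\C^*$ which rescales $z$, so it acts trivially on $H^*(\Delta)$. Hence $\alpha_Y$ acts trivially on $H^2(Y_T)$ and, by duality, on $H^i(Y_T)$ for all $i\neq3$. The K\"unneth formula gives
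\[H(Z_T)=(1+q)\,H(Y_T/\alpha_Y)+R,\]
where $R$ comes from $H^3(Y_T)\otimes H^1(E_3)$ and is homogeneous of degree 4.

The ratio $(x:y)$ identifies $U/\alpha_Y$ with the product of $T\smallsetminus D$ and $\PP^1$ minus three points. The set $\Delta$ is the disjoint union of the three fixed sections, of the fixed curve $D$ and of three $\C^*$-bundles over $D$. Moreover $H(\Delta/\alpha_Y)=H(\Delta)$. Therefore
\begin{align*}
H(Y_T/\alpha_Y)&=(q-2)\bigl(H(T)-H(D)\bigr)+3H(T)+(3q-2)H(D)\\
&=(1+q)H(T)+2qH(D).
\end{align*}
Since $T$ is simply connected, the exceptional set of $X_T\to Z_T$ over each copy of $T$ consists of two $\PP^1$-bundles meeting along a section. Over each copy of $D$ it is a $\PP^2$-bundle. So the resolution adds $18qH(T)+3(q+q^2)H(D)$, and
\[H(X_T)=(1+20q+q^2)H(T)+5(q+q^2)H(D)+R.\]
Here $H(T)=1+(10-d)q+q^2$ and $H(D)=1-g(D)(u+v)+q$. The terms of degree 2 and 3 give $h^{1,1}=35-d$ and $h^{2,1}=5g(D)=15d+5$. The other two numbers follow from Propositions \ref{prop: RR} and \ref{prop: euler 3}.
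\end{proof}

\begin{rem}
For $T=\PP^2$ we find $h^{3,1}=46$. This agrees with the number $54-8$ of moduli of plane curves of degree 9.
\end{rem}

\subsection{The elliptic fibration and its Weierstrass equation}

The map $X_T\to Y_T/\alpha_Y$ has general fiber $E_3$, but its fibers over $D$ contain planes. We derive a Weierstrass equation from invariant functions, as is done for 3-folds in \cite{CG}, and use it to construct a flat model.

Write $E_3$ as $\eta^2=\xi^3+1$, with $\alpha_E(\xi,\eta)=(\zeta_3\xi,\eta)$. On $Y_T$ put $z=1$ and $t=y/x$, so that $x^3(1+t^3)=-f$. The expressions $\xi'=\xi x^2(1+t^3)^2$ and $\eta'=\eta x^3(1+t^3)^3$ are invariant and satisfy
\begin{equation}\label{eq: weierstrass}
\eta'^2=\xi'^3+f^2(1+t^3)^4.
\end{equation}
The resulting map from $Y_T\times E_3$ has degree 3. Hence \eqref{eq: weierstrass} is a birational model of $X_T$ over $T\times\PP^1$.

\begin{proposition}\label{prop: weierstrass}
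Let $W$ be the blow up of $T\times\PP^1$ along the three curves $\{f=1+t^3=0\}$. Then $X_T$ is birational to a smooth 4-fold $X'$ with trivial canonical bundle and with a flat elliptic fibration $X'\to W$. The singular fibers are of type $IV$ over a copy of $D\times\PP^1$ and of type $IV^*$ over three copies of $T$, and these four surfaces are disjoint. In particular $e(X')=8e(D)+24e(T)$.
\end{proposition}

\begin{proof}
The coefficient $f^2(1+t^3)^4$ is a section of $-6K_{T\times\PP^1}$, and it vanishes to order 6 along the three curves. So it induces a section of $-6K_W$ with divisor $2F+4(T_1+T_2+T_3)$, where $F\simeq D\times\PP^1$ and $T_i\simeq T$ are the strict transforms. They are disjoint. The associated Weierstrass model has trivial canonical bundle. Locally over $W$ it is the product of a polydisc and of one of the surfaces $\eta'^2=\xi'^3+s^k$, $k=0,2,4$. For $k=2$ and $k=4$ these have a point of type $A_2$ and $E_6$. Repeated blow ups of the singular locus resolve them crepantly and give fibers of type $IV$ and $IV^*$, whose Euler characteristics are 4 and 8. Thus $e(X')=4\cdot2e(D)+8\cdot3e(T)$.
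\end{proof}

Birational Calabi--Yau manifolds have the same Betti numbers \cite{Ba}, so this gives a second computation of $e(X_T)$.

\section{Quotient of order 4}

\subsection{The construction of the $n$-folds $X_j$}

Fix $j\geq0$ and put $n=j+3$ and $a=a_j$. The numbers $4,b_1,\dots,b_j$ are pairwise coprime and their product is $a$. From $1/a_{i-1}=1/b_i+1/a_i$ we get
\begin{equation}\label{eq: egyptian}
\frac12+\frac14+\frac1{b_1}+\dots+\frac1{b_j}+\frac1a=1.
\end{equation}
Let $Y_j$ be the hypersurface of degree $2a$
\[x^2+y^4+t_1^{b_1}+\dots+t_j^{b_j}+w_0^{2a}+w_1^{2a}=0\quad\text{in}\quad\PP\Bigl(a,\frac a2,\frac{2a}{b_1},\dots,\frac{2a}{b_j},1,1\Bigr).\]
It is quasi-smooth and well formed, and by \eqref{eq: egyptian} its degree is the sum of the weights. So $K_{Y_j}$ is trivial and $H^i(Y_j,\cO)=0$ for $0<i<j+2$ \cite{D}. The punctured affine cone $\widehat Y_j$ is simply connected \cite{M}, hence so is $Y_j=\widehat Y_j/\C^*$.

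Let $\alpha_Y$ send $(x,y)$ to $(-x,iy)$ and fix the other coordinates. It has order 4, it fixes the points with $x=y=0$, and it multiplies the volume form by $-i$. Thus Proposition \ref{prop: construction} applies to
\[Z_j=(Y_j\times E_4)/(\alpha_Y\times\alpha_E)=(\widehat Y_j\times E_4)/(\C^*\times\mu_4).\]
It remains to construct a crepant resolution.

We first describe the singularities. On $\R^{j+5}$ we use the coordinates $x$, $y$, $t_1,\dots,t_j$, $w_0$, $w_1$, $s$, where $s$ corresponds to the tangent direction of $E_4$, and we denote the unit vectors by bold letters. The generators of $\mu_{2a}\subset\C^*$ and of $\mu_4$ correspond to the vectors
\[\lambda=\Bigl(\frac12,\frac14,\frac1{b_1},\dots,\frac1{b_j},\frac1{2a},\frac1{2a},0\Bigr),\qquad\gamma=\Bigl(\frac12,\frac14,0,\dots,0,\frac14\Bigr).\]
Both have coordinate sum 1. For $r=2,4$ let $S^{(r)}$ be the junior simplex of $\mu_{2a}\times\mu_r$, whose lattice is $\Z^{j+5}+\Z\lambda+\Z\frac4r\gamma$. The two lattices agree on $\{s=0\}$. Let $\cS$ be the complex obtained by gluing $S^{(2)}$ and $S^{(4)}$ along their facets $\{s=0\}$.

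Let $(p,\epsilon)\in\widehat Y_j\times E_4$, and let $\mu_r$, with $r\in\{1,2,4\}$, be the stabilizer of $\epsilon$. An element $(c,g)\in\C^*\times\mu_4$ multiplies every monomial of the equation by $c^{2a}$, and some monomial is non-zero at $p$. So the stabilizer $G$ of $(p,\epsilon)$ is the subgroup of $\mu_{2a}\times\mu_r$ which acts trivially on the coordinates that are non-zero at $p$.

Since the equation is of Fermat type, the coordinate hyperplanes and $\widehat Y_j\times E_4[2]$ are smooth invariant divisors of $\widehat Y_j\times E_4$ with normal crossings. The group $G$ acts trivially on the stratum through $(p,\epsilon)$. By the slice theorem, $Z_j$ is a toroidal embedding as in Proposition \ref{prop: toroidal}. Its junior simplex at the image of $(p,\epsilon)$ is the face of $\cS$ spanned by the coordinates which vanish at $p$, together with the vertex $\mathbf s$ of $S^{(r)}$ if $r>1$. So it is enough to triangulate $\cS$.

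\begin{proposition}\label{prop: triangulation}
The complex $\cS$ has a regular unimodular triangulation.
\end{proposition}

\begin{proof}
The vector $\mathbf w=(\mathbf w_0+\mathbf w_1)/2$ is congruent to $a\lambda$ modulo $\Z^{j+5}$, so it is a lattice point. The function $w_0-w_1$ is integral on both lattices. Hence the hyperplane $w_0=w_1$ cuts $S^{(r)}$ into two pyramids of height one over the simplex with vertices $\mathbf x,\mathbf y,\mathbf t_1,\dots,\mathbf t_j,\mathbf w,\mathbf s$. A regular unimodular triangulation of the base extends to such a pyramid.

For $0\leq i\leq j$ let $Q_i^{(r)}$ be the simplex with vertices $\mathbf x,\mathbf y,\mathbf t_1,\dots,\mathbf t_i,\mathbf w,\mathbf s$. We give it the lattice $N_i^{(r)}$ generated by its vertices, by $\frac4r\gamma$ and by
\[\lambda_i=\frac{\mathbf x}2+\frac{\mathbf y}4+\frac{\mathbf t_1}{b_1}+\dots+\frac{\mathbf t_i}{b_i}+\frac{\mathbf w}{a_i}.\]
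Let $\cQ_i$ be the union of $Q_i^{(2)}$ and $Q_i^{(4)}$ along $\{s=0\}$. Since $\lambda_j=\lambda$, we have to triangulate $\cQ_j$. We triangulate $\cQ_i$ by induction on $i$.

Let $i=0$. The coefficients of $\mathbf x,\mathbf y,\mathbf w$ in a lattice point belong to $\frac12\Z$, $\frac14\Z$, $\frac14\Z$. So the lattice point $\lambda_0$, which lies in the facet $\{s=0\}$, has height one over each of the other three facets. The stellar subdivision at $\lambda_0$ cuts $\cQ_0$ into pyramids of height one over lattice triangles. All the other lattice points lie in these triangles, and the stellar subdivisions at these points produce pyramids of height one over empty triangles. They are unimodular.

Let $i\geq1$, and put $\varepsilon=(\mathbf t_i-\mathbf w)/b_i$. We have $\lambda_i=\lambda_{i-1}+\varepsilon$. Since $b_i\equiv1$ modulo $a_{i-1}$, the vector $b_i\lambda_i-\lambda_{i-1}$ is an integral combination of the vertices. Therefore $N_i^{(r)}=N_{i-1}^{(r)}\oplus\Z\varepsilon$. Let $h$ be $a_{i-1}$ times the coefficient of $\mathbf w$; this linear function is integral on $N_{i-1}^{(r)}$. Write the points of $Q_i^{(r)}$ as $v+k\varepsilon$ with $v\in Q_{i-1}^{(r)}$. The hyperplane $k=h(v)$ cuts $Q_i^{(r)}$ into
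\[C^{(r)}=\{v+k\varepsilon:\ v\in Q_{i-1}^{(r)},\ 0\leq k\leq h(v)\}\]
and the pyramid with apex $\mathbf t_i=\mathbf w+b_i\varepsilon$ over the upper facet of $C^{(r)}$. This pyramid has height $b_i-a_{i-1}=1$. So it is enough to triangulate $C^{(2)}\cup C^{(4)}$.

The triangulation of $\cQ_{i-1}$ pulls back to a regular subdivision of $C^{(2)}\cup C^{(4)}$ into lattice polytopes. We refine it to a regular triangulation into empty simplices. The vertices of a maximal simplex map onto the vertices of a unimodular simplex of dimension one less. Hence exactly two of them have the same image, and by emptiness these two differ by $\pm\varepsilon$. So the simplex is unimodular.
\end{proof}

Let $X_j\to Z_j$ be the resolution given by Propositions \ref{prop: toroidal} and \ref{prop: triangulation}. By Proposition \ref{prop: construction} it is a simply connected Calabi--Yau manifold of dimension $j+3$.

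\subsection{The Euler characteristic}

\begin{proposition}\label{prop: euler 4}
Put $\nu=\prod_{i=1}^j(b_i-1)=a_0\cdots a_{j-1}$. Then
\[e(X_j)=54\,\nu+6(-1)^j(a_j-1)\,\nu.\]
If $n=j+3$ is even, then $e(X_j)=-6\nu(a_j-10)<-2^{2^{n-1}-1}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: toroidal} we have to integrate the order of the stabilizer over $Z_j$. Put
\[M_c=\{x^2+y^4+t_1^{b_1}+\dots+t_j^{b_j}=c\}\subset\C^{j+2}.\]
Among the 16 pairs of elements of $\mu_4$, one generates the trivial group, 3 generate $\mu_2$ and 12 generate $\mu_4$. So \eqref{eq: orbifold euler} gives $e(E_4,\mu_4)=9$ and
\[e(M_c\times E_4,\mu_4)=3\,e(M_c\cap\{y=0\})+6\,e(M_c\cap\{x=y=0\}).\]
For $c=0$ these two sets are contractible, and the value is $9$. For $c\neq0$ the value is $3(1+(-1)^j\nu)+6(1-(-1)^j\nu)=9-3(-1)^j\nu$, by \eqref{eq: pham}.

Consider first the open part $(w_0,w_1)\neq(0,0)$ of $Z_j$, over which $\C^*$ acts freely. It maps to $\PP^1$ by $(w_0:w_1)$. The fibers are $(M_c\times E_4)/\mu_4$ with $c=-w_0^{2a}-w_1^{2a}$, and $c=0$ over $2a$ points. So this part contributes
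\begin{equation}\label{eq: open part}
2a\cdot9+(2-2a)\bigl(9-3(-1)^j\nu\bigr)=18+6(-1)^j(a-1)\nu.
\end{equation}

The closed part $w_0=w_1=0$ is the quotient of $(M_0\smallsetminus\{0\})\times E_4$. Put $B=b_1\cdots b_j=a/4$, so that $x,y,t_i$ have weights $4B,2B,8B/b_i$. Since $B\equiv1$ modulo 4, the automorphism $\alpha_Y$ acts on $M_0$ as $\zeta_8\in\C^*$. Hence the action is the product of the action of $\C^*$ on $M_0\smallsetminus\{0\}$ and of the action of $\mu_4$ on $E_4$. The contribution is therefore $9\Theta$, where $\Theta$ is the integral of the order of the stabilizer over $(M_0\smallsetminus\{0\})/\C^*$.

The quotient of $M_0$ by $\mu_{2B}\subset\C^*$ has coordinates $x$, $y$ and $\tau_i=t_i^{b_i}$, on which $\C^*/\mu_{2B}$ acts with weights $2,1,4,\dots,4$. Where $t_i\neq0$ exactly for $i\in I$, the stabilizer in $\mu_{2B}$ has order $2\prod_{i\notin I}b_i$. Thus
\[\Theta=2\sum_{I\subset\{1,\dots,j\}}\theta_{|I|}\prod_{i\notin I}b_i,\]
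where $\theta_l$ is the integral of the order of the stabilizer over
\[\{x^2+y^4+\tau_1+\dots+\tau_l=0,\ \tau_1\cdots\tau_l\neq0\}\subset\PP(2,1,4,\dots,4).\]

For $l=0$ this set consists of two points with trivial stabilizer, so $\theta_0=2$. For $l\geq1$ we put $\tau_1=1$, which leaves the group $\mu_4$ acting on $(x,y)$ with weights $(2,1)$. By \eqref{eq: orbifold euler} and \eqref{eq: pham}, the number $e(\{x^2+y^4=c\},\mu_4)$ equals $(-2+3\cdot2)/4=1$ if $c\neq0$, and it equals $4$ if $c=0$. So $\theta_1=1$. For $l\geq2$ the torus $(\C^*)^{l-1}$ has Euler characteristic $0$, and its hypersurface $1+\tau_2+\dots+\tau_l=0$ has Euler characteristic $(-1)^l$. Hence $\theta_l=3(-1)^l$.

Now $\sum_I(-1)^{|I|}\prod_{i\notin I}b_i=\nu$, and $\sum_iB/b_i=(B-1)/4$ by \eqref{eq: egyptian}. We obtain
\[\frac\Theta2=3\nu+(\theta_0-3)B+(\theta_1+3)\frac{B-1}4=3\nu-1.\]
So the closed part contributes $54\nu-18$. Adding \eqref{eq: open part} gives the formula.

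Finally, $a_i>a_{i-1}^2$ implies $a_i\geq2^{2^{i+1}}$, and so $\nu\geq2^{2^{j+1}-2}$. If $j$ is odd, then $a_j-10\geq a_j/2$. Therefore $6\nu(a_j-10)\geq3\cdot2^{2^{j+2}-2}>2^{2^{n-1}-1}$.
\end{proof}

\begin{rem}
For $j=0$ the variety $Y_0$ is a K3 surface with two nodes. On its minimal resolution $\alpha_Y$ fixes 8 isolated points and 2 rational curves, and $\alpha_Y^2$ also fixes a curve of genus 3. For these invariants \cite{CG} gives $(h^{1,1},h^{2,1})=(44,8)$. This agrees with $e(X_0)=72$.
\end{rem}

\section{Appendix: the Tables}

\subsection{Order 3}

The first table lists the invariants of the 4-folds $X_T$ according to the degree $d$ of $T$. The last two lines are below $-252$.
\[
\begin{array}{|c|c||c|c|c|c||r|}
\hline
d&g(D)&h^{1,1}&h^{2,1}&h^{3,1}&h^{2,2}&e\\
\hline
1&4&34&20&14&196&216\\
2&7&33&35&18&178&144\\
3&10&32&50&22&160&72\\
4&13&31&65&26&142&0\\
5&16&30&80&30&124&-72\\
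6&19&29&95&34&106&-144\\
7&22&28&110&38&88&-216\\
8&25&27&125&42&70&-288\\
9&28&26&140&46&52&-360\\
\hline
\end{array}
\]

\subsection{Order 4}

The second table lists the first manifolds $X_j$.
\[
\begin{array}{|c|c||r|r||r|}
\hline
j&n&a_j&\nu&e\\
\hline
0&3&4&1&72\\
1&4&20&4&-240\\
2&5&420&80&205\,440\\
3&6&176\,820&33\,600&-35\,644\,896\,000\\
\hline
\end{array}
\]

\end{document}
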